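\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}

\title{Tur\'an number of subdivisions with bounded colour multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $C_t\,n\log n$ edges force a properly edge-coloured $n$-vertex graph to contain a subdivision of $K_t$ in which no colour appears more than twice. For $t\ge 4$ this is best possible up to the constant. More generally, for every $k\ge 2$ and every graph $F$ containing a cycle, we determine the order of magnitude of the number of edges that force a subdivision of $F$ using each colour at most $k$ times. It is $n\log n$ if some two vertices of $F$ are joined by more than $k$ edge-disjoint paths, and $n\log n/\log\log n$ otherwise. The rainbow case $k=1$ remains open. The proof is based on the entropy of a random walk and does not use expanders.
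\end{abstract}

\section{Introduction}

An edge-coloured graph is \emph{$k$-bounded} if no colour appears on more than $k$ of its edges, and \emph{rainbow} if it is $1$-bounded. For a graph $F$, let $\ex^*_k(n,TF)$ be the largest number of edges in a properly edge-coloured $n$-vertex graph with no $k$-bounded subdivision of $F$. Without the restriction on colours, this number is linear in $n$ by a theorem of Mader~\cite{Mader}.

The case $k=1$, $F=K_3$ is the rainbow cycle problem of Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}. They observed that the hypercube, with each edge coloured by its direction, has no rainbow cycle, so $\ex^*_1(n,TK_3)=\Omega(n\log n)$. This is conjectured to be the right order. After work of Das, Lee and Sudakov~\cite{DLS}, Janzer~\cite{Janzer}, Tomon~\cite{Tomon}, Janzer and Sudakov~\cite{JS} and Kim, Lee, Liu and Tran~\cite{KLLT}, the upper bound $O(n\log n\log\log n)$ was proved by Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ}. Lin~\cite{Lin} recently gave a short proof of it.

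Jiang, Methuku and Yepremyan~\cite{JMY} extended the problem to clique subdivisions. They proved that $\ex_1^*(n,TK_t)\le ne^{O(\sqrt{\log n})}$, and asked whether order $n\log n$ edges already suffice (see also~\cite[Section 8]{Montgomery}). Their bound was improved by Jiang, Letzter, Methuku and Yepremyan~\cite{JLMY}, Tomon~\cite{Tomon} and Wang~\cite{Wang}, and then by Kuang and Wang, who obtained the following.

\begin{theorem}[Kuang, Wang~\cite{KW}]\label{thm:KW}
For every fixed $t\ge 3$ we have $\ex_1^*(n,TK_t)\le n(\log n)^{1+o(1)}$.
\end{theorem}

For cycles, the order $n\log n$ is known to suffice once the rainbow condition is weakened. It forces a cycle on which some colour appears exactly once (see~\cite{KMSV,HKMMS}), and a cycle of some length $\ell$ with more than $(1-\eps)\ell$ colours~\cite{JS}. Our main result reaches the order $n\log n$ for clique subdivisions, at the price of allowing a colour to appear twice.

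\begin{theorem}\label{thm:main}
For every $t\ge 3$ there is a constant $C$ such that the following holds for all sufficiently large $n$. Every properly edge-coloured $n$-vertex graph with at least $Cn\log n$ edges contains a $2$-bounded subdivision of $K_t$. Moreover, each of its $\binom t2$ paths has length at most $C\log n$ and is a concatenation of two rainbow paths, and no two of the $\binom t2$ paths share a colour.
\end{theorem}

For $t\ge 4$ the hypercube has no $2$-bounded subdivision of $K_t$, so Theorem~\ref{thm:main} is tight up to the value of $C$. In fact we can determine the order of $\ex_k^*(n,TF)$ for all $F$ and all $k\geq 2$. If $F$ is a forest, then a greedy embedding gives $\ex^*_k(n,TF)=O(n)$. For other graphs there are exactly two possible answers. Let $\lambda(F)$ be the largest number of pairwise edge-disjoint paths joining two distinct vertices of $F$.

\begin{theorem}\label{thm:all}
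Let $k\ge 2$ and let $F$ be a graph that contains a cycle. Then
\[
\ex_k^*(n,TF)=
\begin{cases}
\Theta(n\log n) & \text{if } k<\lambda(F),\\[4pt]
\Theta\!\left(\dfrac{n\log n}{\log\log n}\right) & \text{if } k\ge\lambda(F).
\end{cases}
\]
In particular, $\ex^*_k(n,TK_t)$ has order $n\log n$ for $2\le k\le t-2$, and order $n\log n/\log\log n$ for $k\ge t-1$.
\end{theorem}

Thus the hypercube is extremal up to a constant factor whenever it avoids the subdivisions in question. In every other case graphs of large girth are extremal up to a constant factor. When $F=K_3$, Theorem~\ref{thm:all} follows easily by counting rainbow paths. For larger cliques we know of no earlier upper bound other than those that hold for $k=1$.

We stress that these results fall short of the rainbow problem itself. They do not improve Theorem~\ref{thm:KW} or the bound of~\cite{ABSZZ} for $k=1$.

\subsection*{An overview of the proof}
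We first reduce to the case where the number of colours is comparable to the degree and each colour acts as an involution on an auxiliary set of at most $2n$ points (Lemma~\ref{lem:model}). A sequence of distinct colours then defines a rainbow walk which preserves the uniform distribution. The endpoint of the walk carries at most $\log(2n)$ bits of information. It follows that, for a suitable length of the walk, the endpoint says very little about the first few steps (Lemma~\ref{lem:entropy}).

We then resample the walk, keeping its two endpoints fixed. The new walk is likely to begin differently from the old one, and the two together give a path that bypasses the first few steps of the old walk (Lemma~\ref{lem:bypass}). The new walk might return to one of the vertices that we wish to bypass, and we deal with this by a symmetry argument. Finally, we embed a Gomory--Hu tree of $F$ at random and, for each edge of $F$, bypass the corresponding path of the tree.

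The two orders of magnitude correspond to two sources of entropy. With $C\log n$ colours, the \emph{set} of colours on the walk has more entropy than the endpoint can carry, and the bypasses avoid the colours of the tree. With $C\log n/\log\log n$ colours, this is only true of the \emph{order} of the colours. A bypass may then use each colour on its own tree path once, which is where $\lambda(F)$ enters.

The information that the position of a random walk carries about its first step is a classical quantity, studied by Kaimanovich and Vershik~\cite{KV}. Conditionally independent copies are a standard device in entropy arguments, see for example~\cite{Szegedy}. Routing different paths through disjoint random sets of vertices and colours follows Tomon~\cite{Tomon}.

\subsection*{Notation and Standard Tools}
Logarithms are to base $2$, and $[D]=\{1,\dots,D\}$. We write $H$ for Shannon entropy and $I$ for mutual information. We use the following form of Fano's inequality.

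\begin{lemma}\label{lem:fano}
Let $X,Y,Z$ be random variables with finite ranges. Suppose that, given $Z$, the variable $X$ is uniform on a set $S(Z)$ of fixed size $s$. Let $0<\theta<1$, and let $A=A(Y,Z)$ be a set of size at most $\theta s$. Then
\[
\PP(X\in A)\le \frac{I(X;Y\mid Z)+1}{\log(1/\theta)}.
\]
\end{lemma}

\begin{proof}
Revealing first whether $X\in A$ gives $H(X\mid Y,Z)\le 1+\log s-\PP(X\in A)\log(1/\theta)$. On the other hand, $H(X\mid Z)=\log s$.
\end{proof}

If $T$ is a tree on $V(F)$, then the \emph{$T$-path} of an edge $uw$ of $F$ is the path from $u$ to $w$ in $T$. Gomory and Hu~\cite{GH} showed that $T$ can be chosen so that, for each edge $xy$ of $T$, the edges of $F$ between the two components of $T-xy$ form a minimum cut separating $x$ from $y$. Together with Menger's theorem this gives the following.

\begin{lemma}[Gomory, Hu~\cite{GH}]\label{lem:GH}
For every graph $F$ there is a tree $T$ on $V(F)$ such that each edge of $T$ lies on the $T$-paths of at most $\lambda(F)$ edges of $F$.
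\end{lemma}

\section{Random walks}

We begin by grouping the colours into a small number of classes, which we call \emph{labels}. The label of an edge is the label of its colour. A set of edges with distinct labels is therefore rainbow.

\begin{lemma}\label{lem:model}
Let $d$ be a positive integer, let $D=8d$, and let $G$ be a properly edge-coloured graph with $n$ vertices and at least $dn$ edges. Then there are an assignment of a label in $[D]$ to each colour, a non-empty set $\Omega$ of at most $2n$ points, a map $\varphi:\Omega\to V(G)$, and involutions $\tau_1,\dots,\tau_D$ of $\Omega$ such that the following hold for every $x\in\Omega$.
\begin{enumerate}
\item[(i)] If $\tau_c(x)\ne x$, then $\varphi(x)\varphi(\tau_c(x))$ is an edge of $G$ with label $c$.
\item[(ii)] For each $v\in V(G)$ there is at most one $c$ with $\tau_c(x)\ne x$ and $\varphi(\tau_c(x))=v$.
\item[(iii)] There are at least $D/32$ labels $c$ with $\tau_c(x)\ne x$.
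\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e(G)=dn$. Split each vertex $v$ into $\lceil d_G(v)/2d\rceil$ points, and share out the edges at $v$ so that each point receives at most $2d$ of them. The resulting graph $G'$ has $dn$ edges and at most $2n$ points. Let $\varphi$ send each point to the vertex it came from.

Give the colours independent uniform labels from $[D]$. An edge of $G'$ meets at most $4d$ other edges of $G'$, and their colours differ from its own. So with probability at least $1/2$ none of them has the same label as it. Fix a labelling for which at least $dn/2$ edges have this property, and keep only those edges. The remaining graph has a subgraph with minimum degree at least $(dn/2)/(2n)=D/32$. Let $\Omega$ be the set of points of this subgraph. Its edges with label $c$ form a matching. Let $\tau_c$ swap the ends of each of these edges and fix all other points. Then (i) and (iii) are immediate, and (ii) holds because $G$ is simple.
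\end{proof}

For the rest of this section, fix $G,n,D,\Omega,\varphi$ and $\tau_1,\dots,\tau_D$ as in Lemma~\ref{lem:model}, and fix $\rho\in(0,1)$. For $W\subseteq V(G)$, put $\tau_c^W(x)=\tau_c(x)$ if both $\varphi(x)$ and $\varphi(\tau_c(x))$ lie in $W$, and $\tau^W_c(x)=x$ otherwise. Each $\tau_c^W$ is again an involution of $\Omega$.

\begin{definition}
Let $m\le q\le D$. A \emph{$(q,m)$-walk} is a quadruple $(W,x_0,P,\omega)$, where $W\subseteq V(G)$, $x_0\in\Omega$, $P$ is a set of $q$ labels, and $\omega=(c_1,\dots,c_m)$ is a sequence of distinct elements of $P$. We write
\[
x_j=\tau^W_{c_j}(x_{j-1}) \qquad\text{and}\qquad v_j=\varphi(x_j),
\]
and we call step $j$ a \emph{move} if $x_j\neq x_{j-1}$. In a \emph{random} $(q,m)$-walk, $W$ contains each vertex independently with probability $\rho$, the point $x_0$ is uniform, the pair $(P,\omega)$ is uniform, and these three choices are independent.
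\end{definition}

If step $j$ is a move, then $v_{j-1}v_j$ is an edge of $G[W]$ with label $c_j$. So after discarding the steps that are not moves, $v_0,\dots,v_m$ is a walk in $G$ whose edges lie in $G[W]$ and have distinct labels.

\begin{lemma}\label{lem:entropy}
Let $f$ and $B$ be positive integers, let $L=2fB$, and let $L\le Q\le D$. There is an integer $j$ with $0\le j<L/2$ such that, for $q=Q-j$ and $m=L-j$, a random $(q,m)$-walk satisfies
\[
I(c_1,\dots,c_f\,;\,x_m\mid W,x_0,P)\le\frac{\log(2n)}{B}.
\]
\end{lemma}

\begin{proof}
Consider a random $(Q,L)$-walk. For $0\le b<B$, let $X_b=(c_{bf+1},\dots,c_{bf+f})$ and $Z_b=(W,x_0,P,c_1,\dots,c_{bf})$. By the chain rule,
\[
\sum_{b=0}^{B-1}I(X_b;x_L\mid Z_b)=I(c_1,\dots,c_{Bf}\,;\,x_L\mid W,x_0,P)\le\log|\Omega|\le\log(2n).
\]
Choose $b$ for which the summand is at most $\log(2n)/B$. Put $j=bf$, $P'=P\setminus\{c_1,\dots,c_j\}$ and $Z'=(W,x_j,P')$.

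Given $W$, $P$ and $\omega$, the map $x_0\mapsto x_j$ is a bijection of $\Omega$. Hence $x_j$ is uniform and independent of $(W,P,\omega)$. It follows that $(W,x_j,P',(c_{j+1},\dots,c_L))$ is a random $(Q-j,L-j)$-walk, and its final point is $x_L$. Whether we condition on $Z_b$ or on $Z'$, the variable $X_b$ is a uniform sequence of $f$ distinct elements of $P'$. So $H(X_b\mid Z_b)=H(X_b\mid Z')$. Since $Z_b$ determines $Z'$, we also have $H(X_b\mid Z_b,x_L)\le H(X_b\mid Z',x_L)$. Therefore $I(X_b;x_L\mid Z')\le I(X_b;x_L\mid Z_b)$, which proves the lemma.
\end{proof}

\begin{definition}\label{def:bypass}
Let $1\le p\le m$. A $(q,m)$-walk is \emph{$p$-straight} if $v_0,\dots,v_p$ are distinct. In particular its first $p$ steps are then moves. A \emph{$p$-bypass} of such a walk is a path in $G[W]$ from $v_0$ to $v_p$ which
\begin{itemize}
\item avoids $v_1,\dots,v_{p-1}$,
\item is a concatenation of two paths, each of which has length at most $m$ (possibly zero) and has distinct labels, all lying in $P$, and
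\item uses each of the labels $c_1,\dots,c_p$ at most once.
\end{itemize}
A $p$-bypass is \emph{free} if it uses none of $c_1,\dots,c_p$.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:bypass}
Let $N\ge1$, $1\le p\le f$ and $2f\le m\le q\le D/2$ be integers. Suppose that a random $(q,m)$-walk satisfies $I(c_1,\dots,c_f;x_m\mid W,x_0,P)\le\Delta$. For $0<\theta<1$, put
\[
\delta=\frac{2fm}{D}+\frac1{N+1}+\frac{\Delta+1}{\log(1/\theta)}.
\]
\begin{enumerate}
\item[(a)] If $\theta\ge 4Nfm/q$, then the probability that the walk is $p$-straight and has no free $p$-bypass is at most $\delta$.
\item[(b)] If $\theta\ge 2Nf^2/q$, then the probability that the walk is $p$-straight and has no $p$-bypass is at most $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=(W,x_0,P)$ and $\omega^0=\omega$. Given $Z$ and $x_m$, sample $\omega^1,\dots,\omega^N$ from the conditional distribution of $\omega$, independently of each other and of $\omega$. Then $\omega^0,\dots,\omega^N$ are independent and identically distributed given $(Z,x_m)$. Each $\omega^i$ defines a walk $v_0^i,\dots,v_m^i$ from $v_0$ to $v_m$, which we call walk $i$. Let
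\[
V^i=\{v^i_0,\dots,v^i_m\}\qquad\text{and}\qquad S^i=\{v_1^i,\dots,v_p^i\}\setminus\{v_0\}.
\]
We consider three bad events.

\medskip
\emph{Event $\mathcal E_1$: for some $j>p$, step $j$ of walk $0$ is a move and $v_j\in\{v_1,\dots,v_{p-1}\}$.}

Given $W,x_0,c_1,\dots,c_{j-1}$, the label $c_j$ is uniform on a set of $D-j+1\ge D/2$ labels. By Lemma~\ref{lem:model}(ii), fewer than $f$ of these give a move to one of $v_1,\dots,v_{p-1}$. Hence $\PP(\mathcal E_1)\le 2fm/D$.

\medskip
\emph{Event $\mathcal E_2$: for every $i\in[N]$ we have $V^i\cap S^0\ne\emptyset$ and $V^0\cap S^i=\emptyset$.}

For $0\le h\le N$, let $\mathcal A_h$ be the event that $V^i\cap S^h\neq\emptyset$ and $V^h\cap S^i=\emptyset$ for all $i\ne h$. By symmetry these $N+1$ events are equally likely. They are also pairwise disjoint, because for $i\neq h$ the set $V^i\cap S^h$ is non-empty on $\mathcal A_h$ and empty on $\mathcal A_i$. Since $\mathcal E_2=\mathcal A_0$, we get $\PP(\mathcal E_2)\le1/(N+1)$.

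\medskip
\emph{Event $\mathcal E_3$: for some $j\le p$, step $j$ of walk $0$ is a move and $v_j\in S^1\cup\dots\cup S^N$. In case (a), we also include the event that one of $c_1,\dots,c_p$ occurs in one of $\omega^1,\dots,\omega^N$.}

Let $X=(c_1,\dots,c_f)$ and $Y=(x_m,\omega^1,\dots,\omega^N)$. Since $(\omega^1,\dots,\omega^N)$ is independent of $X$ given $(Z,x_m)$, we have $I(X;Y\mid Z)=I(X;x_m\mid Z)\le\Delta$. The event $\mathcal E_3$ has the form $X\in A(Y,Z)$. To bound the size of $A(Y,Z)$, fix $Y$ and $Z$, and build a sequence of $f$ distinct elements of $P$ one entry at a time. Each entry has at least $q-f\ge q/2$ possible values. By Lemma~\ref{lem:model}(ii), the number of values that trigger $\mathcal E_3$ at this entry is at most $Nf$ in case (b), and at most $Nf+Nm\le 2Nm$ in case (a). In both cases $A(Y,Z)$ contains at most a $\theta$-fraction of all such sequences. By Lemma~\ref{lem:fano}, $\PP(\mathcal E_3)\le(\Delta+1)/\log(1/\theta)$.

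\medskip
It remains to find the required bypass when walk $0$ is $p$-straight and none of $\mathcal E_1,\mathcal E_2,\mathcal E_3$ occurs. In this situation $S^0=\{v_1,\dots,v_p\}$. Let $R=\{v_p,\dots,v_m\}$. Since $\mathcal E_1$ fails, $R$ contains none of $v_1,\dots,v_{p-1}$.

We claim that, for some $i\in[N]$, an initial segment of walk $i$ avoids $S^0$ and ends at a vertex $u\in R$. Since $\mathcal E_2$ fails, there is an $i\in[N]$ with $V^i\cap S^0=\emptyset$ or $V^0\cap S^i\ne\emptyset$. In the first case, take the whole of walk $i$ and $u=v_m$. In the second case, take $u\in V^0\cap S^i$. Since $\mathcal E_3$ fails, $S^i$ is disjoint from $S^0$. As $u\neq v_0$, it follows that $u\in R$. Walk $i$ reaches $u$ within $p$ steps, and until then it stays in $S^i\cup\{v_0\}$, which is disjoint from $S^0$. This proves the claim.

The initial segment contains a path $\pi$ from $v_0$ to $u$, and the walk $v_p,\dots,v_m$ contains a path $\pi'$ from $u$ to $v_p$. Follow $\pi$ until it first meets $\pi'$, and then follow $\pi'$ to $v_p$. The result is a path in $G[W]$ from $v_0$ to $v_p$ that avoids $v_1,\dots,v_{p-1}$. Its first part has distinct labels taken from $\omega^i$, and its second part has distinct labels taken from $c_{p+1},\dots,c_m$. So it is a $p$-bypass. In case (a), none of $c_1,\dots,c_p$ occurs in $\omega^i$, so the bypass is free.
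\end{proof}

We now choose the parameters in the two regimes.

\begin{corollary}\label{cor:parameters}
For every integer $f\ge2$ and every $0<\eps<1/2$ there is a constant $C_0$ such that the following hold whenever $n$ is sufficiently large in terms of $f$ and $\eps$.
\begin{enumerate}
\item[(a)] If $D\ge C_0\log n$, then there are integers $f\le m\le q\le\eps D$, with $m\le C_0\log n$, such that for each $p\in[f]$ a random $(q,m)$-walk is $p$-straight and has no free $p$-bypass with probability at most $\eps$.
\item[(b)] If $D\ge C_0\log n/\log\log n$, then there are integers $f\le m\le q\le \eps D$, with $m\le C_0\log n/\log\log n$, such that for each $p\in[f]$ a random $(q,m)$-walk is $p$-straight and has no $p$-bypass with probability at most $\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N=\lceil3/\eps\rceil$. In each case we choose $B\geq 2$ and $Q\ge L=2fB$, and take $q$ and $m$ from Lemma~\ref{lem:entropy}. Then $fB<m\le L$ and $Q/2\le q\le Q$. Our choice of $Q$ will be $O_{f,\eps}(\log n)$ in (a) and $O_{f,\eps}(\log n/\log\log n)$ in (b). So for large $C_0$ we have $D\ge 6fQ/\eps$, and $m$ and $q$ satisfy the stated bounds. The first two terms of $\delta$ in Lemma~\ref{lem:bypass} are then at most $\eps/3$ each, and it remains to bound the third term by $\eps/3$.

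For (a), choose an integer $M$ with $\log(M/(8Nf))\ge6/\eps$, and take $B=\lceil\log(2n)\rceil$ and $Q=ML$. We may use $\Delta=1$ and $\theta=8Nf/M\ge4Nfm/q$. The third term is then at most $2/(6/\eps)=\eps/3$.

For (b), let $M=24/\eps$, and take $B=\lceil M\log n/\log\log n\rceil$ and $Q=L$. We may use $\Delta=(2/M)\log\log n$ and $\theta=2Nf/B\ge2Nf^2/q$. For large $n$ we have $\log(1/\theta)\ge\frac12\log\log n$. The third term is then at most $4/M+2/\log\log n\le\eps/3$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:all}}

Both upper bounds come from the following statement.

\begin{theorem}\label{thm:upper}
For every graph $F$ there is a constant $C$ such that the following hold for all sufficiently large $n$ and every properly edge-coloured $n$-vertex graph $G$.
\begin{enumerate}
\item[(a)] If $e(G)\ge Cn\log n$, then $G$ contains a subdivision of $F$ whose paths have pairwise disjoint sets of colours, where each path is a concatenation of two rainbow paths and has length at most $C\log n$.
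\item[(b)] If $e(G)\ge Cn\log n/\log\log n$, then $G$ contains a $\max\{2,\lambda(F)\}$-bounded subdivision of $F$ in which each path has length at most $C\log n/\log\log n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove the two parts together. Let $f=|V(F)|$, which we may assume is at least $2$, and put
\[
\rho=f^{-2}\qquad\text{and}\qquad\eps=64^{-f}\rho^{f+1}.
\]
Let $C=2C_0$, where $C_0\geq 1$ is given by Corollary~\ref{cor:parameters}. Apply Lemma~\ref{lem:model} with $d=\lfloor e(G)/n\rfloor$, and let $q$ and $m$ be given by the corresponding part of Corollary~\ref{cor:parameters}. Let $T$ be the tree from Lemma~\ref{lem:GH}, with an arbitrary root $r$. Orient each edge $a$ of $F$ arbitrarily, and let $p_a\in[f]$ be the length of its $T$-path.

We make three independent random choices.
\begin{enumerate}
\item Choose a uniform point $y_r\in\Omega$.
\item Choose a label $s_e$ for each $e\in E(T)$, and a sequence $\sigma_a$ of $q-p_a$ labels for each $a\in E(F)$, uniformly subject to all of these labels being distinct. This is possible since we need at most $f^2q\le D$ labels.
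\item Choose disjoint sets $W_a\subseteq V(G)$ for $a\in E(F)$, by placing the vertices independently, with each vertex going to each $W_a$ with probability $\rho$. This is possible since $\rho\, e(F)\le1$.
\end{enumerate}
Starting from $y_r$, define a point $y_u$ for each $u\in V(F)$ by requiring that $y_w=\tau_{s_{uw}}(y_u)$ for every edge $uw$ of $T$. Since the $\tau_c$ are involutions, this relation holds in both directions along each edge.

Let $\mathcal T$ be the event that the $f$ vertices $\varphi(y_u)$ are distinct. Reveal the labels $s_e$ one at a time, working outwards from the root. By Lemma~\ref{lem:model}(ii) and (iii), at each stage at least $D/32-2f\ge D/64$ unused labels lead to a new vertex of $G$. Hence
\begin{equation}\label{eq:tree}
\PP(\mathcal T)\ge64^{-f}.
\end{equation}

Fix an edge $a=uw$ of $F$. Write $p=p_a$, and let $u=u_0,u_1,\dots,u_p=w$ be the $T$-path of $a$. Consider the sequence $s_{u_0u_1},\dots,s_{u_{p-1}u_p}$ followed by $\sigma_a$. Let $P_a$ be the set of its $q$ entries, and let $\omega_a$ consist of its first $m$ entries. Given all the labels, $y_u$ is the image of $y_r$ under a bijection of $\Omega$, so $y_u$ is uniform and independent of the labels. Therefore $(W_a,y_u,P_a,\omega_a)$ is a random $(q,m)$-walk.

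For $W\subseteq V(G)$, let $\mathcal B_a(W)$ be the event that $(W,y_u,P_a,\omega_a)$ is $p$-straight and has no $p$-bypass. In case (a), replace ``$p$-bypass'' here by ``free $p$-bypass''. By Corollary~\ref{cor:parameters}, $\PP(\mathcal B_a(W_a))\le\eps$.

We need to modify $W_a$ on the embedded tree. Put
\[
U=\{\varphi(y_z):z\in V(F)\},\qquad U_a=\{\varphi(y_{u_0}),\dots,\varphi(y_{u_p})\},\qquad W_a'=(W_a\setminus U)\cup U_a.
\]
Condition on $y_r$ and on all the labels, which determines $U$ and $U_a$. Then $W'_a$ is distributed as $W_a$ conditioned on the event $W_a\cap U=U_a$, and this event has probability at least $\rho^f$. Averaging over $y_r$ and the labels gives
\[
\PP(\mathcal B_a(W_a'))\le\rho^{-f}\,\PP(\mathcal B_a(W_a))\le\rho^{-f}\eps=64^{-f}f^{-2}.
\]
Since $e(F)<f^2$, it follows from~\eqref{eq:tree} that there is an outcome in which $\mathcal T$ holds and none of the events $\mathcal B_a(W_a')$ does. Fix such an outcome.

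As $U_a\subseteq W_a'$, the first $p$ steps of $(W_a',y_u,P_a,\omega_a)$ lead through the points $y_{u_0},\dots,y_{u_p}$. So this walk is $p$-straight, and therefore it has a $p$-bypass $\pi_a$, which is free in case (a). The path $\pi_a$ joins $\varphi(y_u)$ to $\varphi(y_w)$, lies in $G[W_a']$ and avoids the other vertices of $U_a$. Its internal vertices thus lie in $W_a\setminus U$. The sets $W_a$ are disjoint, so the paths $\pi_a$ form a subdivision of $F$ with branch set $U$. Each of them has length at most $2m$.

Finally we count labels. All labels of $\pi_a$ lie in $P_a$. A label from $\sigma_a$ can appear only on $\pi_a$, and appears there at most twice. In case (a) the labels $s_e$ do not appear at all, so different paths share no label, and each path is a concatenation of two rainbow paths. In case (b) the label $s_e$ appears at most once on $\pi_a$, and only if $e$ lies on the $T$-path of $a$. By the choice of $T$, it appears at most $\lambda(F)$ times in total. Edges of the same colour have the same label, so these conclusions hold for colours as well.
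\end{proof}

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}:} Apply Theorem~\ref{thm:upper}(a) with $F=K_t$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:all}:} The upper bounds are given by Theorem~\ref{thm:upper}. For the lower bounds we use two standard constructions.

Suppose first that $k<\lambda(F)$. Let $h=\lfloor\log n\rfloor$, and take the hypercube $\{0,1\}^h$ together with $n-2^h$ isolated vertices. Give an edge colour $i$ if its ends differ in coordinate $i$. This is a proper colouring of $h2^{h-1}=\Omega(n\log n)$ edges. In any subdivision of $F$, some two branch vertices are joined by $\lambda(F)$ edge-disjoint paths. These two vertices differ in some coordinate $i$, so each of the paths contains an edge of colour $i$. Hence the subdivision is not $k$-bounded.

For the other case, let $d=\lfloor\log n/(4k\log\log n)\rfloor$ and $g=2kd$. Let $G$ be an edge-maximal $n$-vertex graph with maximum degree at most $d$ and no cycle of length at most $g$. By maximality, any two vertices of degree less than $d$ are at distance less than $g$. So for large $n$ there are at most $d^g\le\sqrt n$ such vertices, and
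\[
e(G)\ge \frac{d(n-\sqrt n)}{2}=\Omega\!\left(\frac{n\log n}{\log\log n}\right).
\]
Greedily colour the edges of $G$ properly with at most $2d$ colours. Every cycle of $G$ has more than $2kd$ edges, so it uses some colour more than $k$ times. Since $F$ contains a cycle, $G$ has no $k$-bounded subdivision of $F$. \hfill$\square$

\section{Concluding remarks}

Theorem~\ref{thm:all} leaves $k=1$ as the only multiplicity for which the order of $\ex_k^*(n,TF)$ is unknown. The subdivision in Theorem~\ref{thm:main} can fail to be rainbow in just one way, namely when the two parts of a single path share a colour. These parts come from two conditionally independent walks with the same endpoints. Our argument shows that any one of the first few colours of the first walk is unlikely to appear on the second. To reach $k=1$ one would need this for all of its colours at once, and we do not know how to achieve that. So the question of Jiang, Methuku and Yepremyan~\cite{JMY} on the exact order remains open.

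\begin{question}
Is $\ex_1^*(n,TK_t)=O_t(n\log n)$? Equivalently, by Theorem~\ref{thm:all}, do $\ex_1^*(n,TK_t)$ and $\ex_2^*(n,TK_t)$ have the same order of magnitude for every $t\ge4$?
\end{question}

The equivalence also covers $t=3$, since a rainbow subdivision of $K_4$ contains a rainbow cycle. We have made no attempt to optimise the constants, and the value of $C$ that our proof gives grows very quickly with $t$. It would be interesting to find the correct dependence on $t$ in Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{ABSZZ} N.~Alon, M.~Buci\'c, L.~Sauermann, D.~Zakharov and O.~Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, \emph{Proc. Lond. Math. Soc.} 130 (2025), e70044.

\bibitem{DLS} S.~Das, C.~Lee and B.~Sudakov, Rainbow Tur\'an problem for even cycles, \emph{European J. Combin.} 34 (2013), 905--915.

\bibitem{GH} R.~E.~Gomory and T.~C.~Hu, Multi-terminal network flows, \emph{J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

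\bibitem{HKMMS} J.-T.~Hsieh, P.~K.~Kothari, S.~Mohanty, D.~Munh\'a Correia and B.~Sudakov, Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs, arXiv:2401.11590.

\bibitem{Janzer} O.~Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, arXiv:2006.01062.

\bibitem{JS} O.~Janzer and B.~Sudakov, On the Tur\'an number of the hypercube, arXiv:2211.02015.

\bibitem{JLMY} T.~Jiang, S.~Letzter, A.~Methuku and L.~Yepremyan, Rainbow subdivisions of cliques, arXiv:2108.08814.

\bibitem{JMY} T.~Jiang, A.~Methuku and L.~Yepremyan, Rainbow Tur\'an number of clique subdivisions, \emph{European J. Combin.} 110 (2023), 103675.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem{KMSV} P.~Keevash, D.~Mubayi, B.~Sudakov and J.~Verstra\"ete, Rainbow Tur\'an problems, \emph{Combin. Probab. Comput.} 16 (2007), 109--126.

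\bibitem{KLLT} J.~Kim, J.~Lee, H.~Liu and T.~Tran, Rainbow cycles in properly edge-colored graphs, \emph{Combinatorica} 44 (2024).

\bibitem{KW} P.~Kuang and Y.~Wang, Nearly tight bound for rainbow clique subdivisions in properly edge-colored graphs and applications, arXiv:2602.08390.

\bibitem{Lin} A.~D.~Lin, A short proof and generalization of the rainbow cycle theorem and improved bounds for binary even-query LCCs, arXiv:2611.05034.

\bibitem{Mader} W.~Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, \emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{Montgomery} R.~Montgomery, Recent progress in graph theory using expansion, arXiv:2607.26049.

\bibitem{Szegedy} B.~Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\bibitem{Tomon} I.~Tomon, Robust (rainbow) subdivisions and simplicial cycles, arXiv:2201.12309.

\bibitem{Wang} Y.~Wang, Rainbow clique subdivisions, \emph{European J. Combin.} 116 (2024).

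\end{thebibliography}

\end{document}
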